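\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\hW}{\widehat W}
\newcommand{\dv}{\operatorname{div}}

\title{Hahn's Problem for an Arbitrary Lowering Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_1,\mu_2,\ldots$ be nonzero complex numbers. Define a linear map $\psi$ on $\C[x]$ by $\psi1=0$ and $\psi x^k=\mu_kx^{k-1}$. Let $\{P_n\}$ be a sequence of orthogonal polynomials. We ask when the polynomials $\psi P_n$ are again orthogonal. Hahn answered this question for the derivative and the $q$-derivative, and Zhedanov raised it for general $\psi$. We answer it for every $\psi$ when the $P_n$ are orthogonal with respect to a positive measure. We also answer it for quasi-definite orthogonality, provided that no number occurs infinitely often among the ratios $\mu_k/\mu_{k+1}$. The solutions form four explicit families. Apart from Hahn's polynomials, every solution comes from a curve of genus at most one together with an automorphism of infinite order.
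\end{abstract}

\section{Introduction}

Our topic is a characterization problem for orthogonal polynomials. We lead up to it by recalling some earlier work on lowering operators. The formal treatment starts in Section~\ref{s2}.

A Newton basis of $\C[x]$ consists of the polynomials $(x-a_0)\cdots(x-a_{i-1})$ for some sequence of nodes $\{a_i\}$. Motivated by an operator that Bockting-Conrad attached to a tridiagonal pair \cite{Bock}, Terwilliger asked which linear maps lower two Newton bases at once. He showed that the nodes, and with them the map, are confined to four explicit families \cite[Theorem~12.1]{Ter}. For the nodes $0,0,0,\ldots$ and $1,q,q^2,\ldots$ the map is the $q$-derivative. In the main case, the map also lowers a basis of Al-Salam--Chihara polynomials \cite[Section~13]{Ter}. The notable feature of this result is that the operator is not given in advance. It is forced by a compatibility condition.

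The best known compatibility condition between a lowering operator and orthogonal polynomials is due to Hahn: both $\{P_n\}$ and $\{\psi P_n\}$ should be orthogonal. It has mostly been studied one operator at a time. For the derivative it characterizes the Hermite, Laguerre, Jacobi and Bessel polynomials \cite{Hahn35,Mar}. For the $q$-derivative it characterizes the big $q$-Jacobi polynomials and their limiting cases \cite{Hahn49,MAM}. For the Dunkl operator, Ben Cheikh and Gaied found the symmetric solutions \cite{BG}, and Vinet and Zhedanov found the little $-1$ Jacobi polynomials \cite{VZ}. Each of these operators has the form
\begin{gather}\label{eq:psi}
\psi x^k=\mu_kx^{k-1},\qquad \mu_0=0,\qquad \mu_k\ne0\quad(k\ge1).
\end{gather}
For arbitrary $\{\mu_k\}$, Chihara \cite{Chi68} settled the special case $\psi P_n=\mu_nP_{n-1}$.

Zhedanov \cite{Zhe} posed Hahn's problem for arbitrary $\{\mu_k\}$, and called its solutions umbral classical polynomials. He expressed the condition in terms of moments, studied operators of a special local type, and discovered a solution in terms of elliptic functions. As far as we know, no classification has been obtained.

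In this paper we classify the solutions, treating both the operator and the polynomials as unknowns. The result is Theorem~\ref{thm:main}. For positive measures it makes no assumption on $\psi$. For quasi-definite functionals it assumes that the ratios $\mu_k/\mu_{k+1}$ take each value only finitely often, and Example~\ref{ex:three} shows that this assumption cannot be dropped. The solutions are:
\begin{enumerate}\itemsep=0pt
\item[(I)] Hahn's polynomials;
\item[(II)] the little $q$-Jacobi polynomials, their limiting cases and quadratic transforms, and four kinds of Christoffel transforms of these;
\item[(III)] Zhedanov's elliptic polynomials and their trigonometric and rational limits;
\item[(IV)] three analogs of (III) that depend on the parity of $k$.
\end{enumerate}
Many members of this list are known. Our contribution is that the list is complete.

Here is the idea of the proof. The shifts of the moment sequence span a space $W$. Multiplication by the sequence $\mu_k/\mu_{k+1}$ carries a subspace of codimension two in $W$ back into $W$. This forces the shifts of that sequence to generate the function algebra of a curve, on which the shift acts as an automorphism. Then $W$ becomes a space of sections of line bundles, and we determine it. The use of dual bases follows Maroni \cite{Mar}. The passage from an algebra of slow growth to a curve with an automorphism is in the spirit of Artin and Stafford \cite{AS}, although we do not use their results.

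\section{Definitions and first steps}\label{s2}

All vector spaces are over $\C$ unless we say otherwise, and $\N=\{0,1,2,\ldots\}$. Let $\M$ be a linear functional on $\C[x]$, with moments $g_k=\M(x^k)$. We always assume that $\M$ is \emph{quasi-definite}. This means that there are monic polynomials $P_n$ of degree $n$ such that $\M(P_mP_n)=0$ exactly when $m\neq n$. Such polynomials are called \emph{orthogonal}. We call $\M$ \emph{positive} if it is integration against a positive measure on $\mathbb R$ with infinite support.

Let $\psi$ be as in \eqref{eq:psi}, and define
\begin{gather*}
Q_n=\frac{\psi P_{n+1}}{\mu_{n+1}},\qquad \nu_k=\frac{\mu_k}{\mu_{k+1}},\qquad n,k\in\N.
\end{gather*}
Thus $\nu_0=0$ and $\nu_k\ne0$ for $k\ge1$. The sequence $\nu$ determines $\psi$ up to a scalar factor.

\begin{Definition}
We call $(\M,\psi)$ a \emph{Hahn pair} if $\{Q_n\}_{n\in\N}$ is orthogonal with respect to some quasi-definite functional.
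\end{Definition}

\begin{Problem}
Find all the Hahn pairs.
\end{Problem}

For nonzero scalars $c$, $\xi$, $\kappa$ we may replace $g_k$ by $c\,\xi^kg_k$ and $\nu_k$ by $\kappa\nu_k$. We call this an \emph{adjustment}. It only dilates the variable in $P_n$ and in $Q_n$, so it sends Hahn pairs to Hahn pairs.

We identify a sequence $u\colon\N\to\C$ with the functional $x^k\mapsto u(k)$. Define operators on sequences by
\begin{gather*}
(Xu)(k)=u(k+1),\qquad (Fu)(k)=\nu_ku(k+1).
\end{gather*}
Put $W=\C[X]g$ and $e_j=P_j(X)g$. By orthogonality,
\begin{gather}\label{eq:tri}
e_j(k)=0\quad(k<j),\qquad e_j(j)\ne0.
\end{gather}
So $W$ is a free $\C[X]$-module. In particular, no nonzero element of $W$ has finite support. The \emph{degree} of $f(X)g$ is the degree of $f$. Let $W_j$ be the span of $e_0,\ldots,e_j$, and define
\begin{gather*}
W'=\{u\in W\mid u(0)=0\},\qquad W'_j=W'\cap W_j.
\end{gather*}
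Write $\varepsilon_k(u)=u(k)$. By \eqref{eq:tri}, the functionals $\varepsilon_0,\ldots,\varepsilon_j$ form a basis of the dual of $W_j$, and $e_1,\ldots,e_j$ form a basis of $W'_j$.

\begin{Lemma}\label{lem:H}
The polynomials $Q_n$ satisfy a three-term recurrence if and only if
\begin{gather}\label{eq:H}
FW'_j\subseteq W_{j+1},\qquad j\ge1.
\end{gather}
In this case $(\M,\psi)$ is a Hahn pair if and only if $Fe_j\notin W_j$ for $j\ge1$.
\end{Lemma}
\begin{proof}
Let $\{f_j\}$ be the dual basis of $\{Q_n\}$. The coefficient of $Q_j$ in $xQ_n$ is $(Xf_j)(Q_n)$. So there is a three-term recurrence if and only if $Xf_j$ is a combination of $f_0,\ldots,f_{j+1}$ for all $j$. By Favard's theorem \cite{Chi78}, the $Q_n$ are then orthogonal if and only if $f_{j+1}$ always occurs. The map $u\mapsto u\circ\psi$ is injective, and it sends $f_j$ to a nonzero multiple of $e_{j+1}$. Since $(u\circ\psi)(k)=\mu_ku(k-1)$, we have $(Xu)\circ\psi=F(u\circ\psi)$. The result follows, because $Fe_j$ vanishes at $0$.
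\end{proof}

\section{Four families of examples}\label{s3}

In this section we list the pairs that appear in the classification. It is understood that no denominator vanishes, that $\nu_k\ne0$ for $k\ge1$, and that $\M$ is quasi-definite. The scalar $q\ne0$ is not a root of unity.

\medskip\noindent\textbf{Family I.} Call $\psi$ a \emph{Hahn operator} if $\mu_k$ is a multiple of $(\alpha^k-\beta^k)/(\alpha-\beta)$ or of $k\alpha^{k-1}$, where $\alpha\beta\neq0$. Up to a dilation, $\psi$ is then a $q$-derivative or the derivative. Family~I consists of the Hahn pairs in which $\psi$ is a Hahn operator. These are the classical and $q$-classical polynomials determined in \cite{Hahn35,Hahn49,Mar,MAM}.

\medskip\noindent\textbf{Family II.} Choose $\ell\in\{1,2\}$, and choose one of the two grids
\begin{gather*}
z_k=q^k\quad\text{(multiplicative)},\qquad z_k=k\quad\text{(additive)}.
\end{gather*}
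In the multiplicative case put $o=0$. In the additive case put $o=\infty$ and $q=1$. Let $r$, $s$, $h$ be polynomials in $z$ of degree at most one, with $r$, $s$ linearly independent, and put $\rho=r/s$. Let $\hat g$ be a nonzero sequence that vanishes off $\ell\N$ and satisfies
\begin{gather}\label{eq:ghat}
s(z_k)\,\hat g_{k+\ell}=r(z_k)\,\hat g_k,\qquad k\in\ell\N.
\end{gather}
If $\ell=1$, put $\nu_k=\nu(z_k)$. If $\ell=2$, put $\nu_k=\nu^+(z_k)$ for even $k$ and $\nu_k=\nu^-(z_k)$ for odd $k$. Here
\begin{gather}\label{eq:nu}
\nu(z)=\frac{(z-z_0)h(z)}{(z-z_{-1})r(z)},\qquad \nu^+(z)=\frac{z-z_0}{r(z)},\qquad \nu^-(z)=\frac{h(z)}{z-z_{-1}}.
\end{gather}
The moments are $g=\pi(X)\hat g$, where $\pi$ is taken from the table below. In the table, $\xi$ and $\xi'$ are nonzero scalars with $\xi^\ell=\rho(o)$ and $\xi'^2=\rho(\infty)$.
\begin{center}
\begin{tabular}{c|c|c|c|l}
case & $\ell$ & grid & $\pi$ & condition on $h$\\ \hline
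a & $1$ or $2$ & either & $1$ & none\\
b & $1$ & multiplicative & $x-q\xi$ & $d\nu/dz$ vanishes at $0$\\
c & $2$ & either & $x-\xi$ & $\nu^+-\nu^-$ vanishes at $o$\\
d & $2$ & either & $(x-\xi)(x-q\xi)$ & $\nu^+-\nu^-$ vanishes to order $\geq 2$ at $o$\\
e & $2$ & multiplicative & $(x-\xi)(x-\xi')$ & $\nu^+-\nu^-$ vanishes at $0$ and $\infty$
\end{tabular}
\end{center}
For $\ell=1$, case (a) gives the little $q$-Jacobi and Jacobi polynomials and their limiting cases. For $\ell=2$ it gives their quadratic transforms, such as the generalized Hermite and generalized Gegenbauer polynomials. The additive case of (c) gives the little $-1$ Jacobi polynomials.

\medskip\noindent\textbf{Family III.} Let $[z]$ denote one of $z$, $\sin(\omega z)$, $\theta_1(\omega z)$, where $\omega\neq0$ and $\theta_1$ is the odd Jacobi theta function. Put
\begin{gather*}
g_k=\frac{[k+a]}{[k+b]},\qquad \mu_k=\frac{[k]}{[k+b]}.
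\end{gather*}
This is Zhedanov's example \cite{Zhe}. For $[z]=z$ it gives the Krall--Jacobi polynomials.

\medskip\noindent\textbf{Family IV.} Put $g_k=1$ for odd $k$, and take the remaining data from the table below.
\begin{center}\renewcommand{\arraystretch}{2.1}
\begin{tabular}{c|c|c|c}
case & $g_k$ ($k$ even) & $\nu_k$ ($k$ even) & $\nu_k$ ($k$ odd)\\ \hline
a & $\dfrac{k+a}{k+b}$ & $\dfrac{k}{k+b}$ & $\dfrac{k+b+1}{k+1}$\\
b & $\dfrac{a-a^{-1}bq^k}{1-bq^k}$ & $\dfrac{1-q^k}{1-bq^k}$ & $\dfrac{b^{-1}-q^{k+1}}{1-q^{k+1}}$\\
c & $\dfrac{1+bq^k}{1-bq^k}$ & $\dfrac{1-q^k}{1-bq^k}$ & $\dfrac{1-b^{-1}q^{k+1}}{1-q^{k+1}}$
\end{tabular}
\end{center}
For $a>b>0$, case (a) comes from a multiple of $|x|^{b-1}dx$ on $[-1,1]$ together with a point mass at $1$.

\section{Relations among the parameters $\nu_k$}\label{s4}

From here until the end of Section~\ref{s8}, $(\M,\psi)$ is a Hahn pair. In this section we obtain some first restrictions on $\nu$.

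\begin{Lemma}\label{lem:exact}
Let $w$ be a polynomial in $n$ variables that has degree at most one in each variable. Put $w_k=w(\nu_k,\ldots,\nu_{k+n-1})$. If $w_k=0$ for all large $k$, then $w_k=0$ for all $k\in\N$.
\end{Lemma}
\begin{proof}
The operator $wX^n$ is a linear combination of products of $n$ factors, each equal to $X$ or $F$. Let $j\ge n$. When such a product is applied to $e_j$, each factor meets a sequence that vanishes at $0$. By \eqref{eq:H}, the result lies in $W$. So $wX^ne_j$ is an element of $W$ with finite support, and is therefore zero. Now take $j=k+n$, evaluate at $k$, and use \eqref{eq:tri}.
\end{proof}

\begin{Lemma}\label{lem:bil}
Assume that $c_0\nu_k\nu_{k+1}+c_1\nu_k+c_2\nu_{k+1}+c_3=0$ for all large $k$.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] If $c_1\ne0$, then $FW\subseteq W$.
\item[$(ii)$] If $c_1=0$ and $c_0c_3\ne0$, then $\psi$ is a Hahn operator.
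\end{enumerate}
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:exact} the relation holds for all $k$.

(i) The relation says that $F(c_0F+c_1X)=-X(c_2F+c_3X)$. So the element $u=(c_0F+c_1X)e_1$ of $W$ satisfies $Fu\in W$. Since $u(0)=c_1e_1(1)\ne0$, we have $W=W'+\C u$.

(ii) The relation becomes $c_0\mu_k+c_2\mu_{k+1}+c_3\mu_{k+2}=0$, and $\mu_0=0$.
\end{proof}

\begin{Definition}
We call $\nu$ \emph{generic} if it takes each value only finitely often. We call $\nu$ \emph{half-constant} if it is constant on the odd integers, and takes each value only finitely often on the even integers.
\end{Definition}

If $\nu$ is half-constant with value $c$ on the odd integers, then $c\neq0$ and $(\nu_k-c)(\nu_{k+1}-c)=0$. So $FW\subseteq W$ by Lemma~\ref{lem:bil}(i).

\begin{Proposition}\label{prop:pos}
If $\M$ is positive, then $\nu$ is generic or half-constant.
\end{Proposition}
\begin{proof}
We first show that for nonzero $u\in W$ there is a parity such that $u(k)\ne0$ for all large $k$ of that parity. Write $u(k)=\int x^kf\,dm$, where $m$ is the measure and $f$ is a polynomial. By taking real or imaginary parts, we may assume that $f$ is real and nonzero. Let $R\in(0,\infty]$ be the supremum of $|x|$ over the points of the support at which $f\ne0$. Choose $0<R'<R$ such that $f$ does not change sign on $(R',R)$ or on $(-R,-R')$. For one parity of $k$, the function $x^kf$ has a single sign on the part of the support where $|x|>R'$. Its integral over that part grows faster than $R'^k$, while the remaining integral is $O(R'^k)$. This proves the assertion.

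Suppose that $I=\{k\mid\nu_k=c\}$ is infinite for some $c$. Then $c\neq0$. Put $G=F-cX$. Every element of $GW'_j\subseteq W_{j+1}$ vanishes on $I$. So for large $j$, the codimension of $GW'_j$ in $W_{j+1}$ exceeds two. Since $\dim W'_j=j$ and $\dim W_{j+1}=j+2$, there is a nonzero $u\in W'$ with $Gu=0$. Then $Xu$ vanishes off $I$, so $I$ contains all large integers of one parity.

For each odd $i\ge1$ we now have $(\nu_k-c)(\nu_{k+i}-c)=0$ for all large $k$. By Lemma~\ref{lem:exact} this also holds for $k=0$, which gives $\nu_i=c$. In particular $c=\nu_1$ is the only value taken infinitely often. Finally, $Ge_1\in W$ is nonzero at $0$ and vanishes on $I$. By the first paragraph, $I$ contains only finitely many even integers.
\end{proof}

Until the end of Section~\ref{s8}, we assume that $\nu$ is generic or half-constant, and that $\psi$ is not a Hahn operator.

\section{An algebra of sequences}\label{s5}

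In this section we show that the shifts of $\nu$ generate a very small algebra.

Let $\mathcal S$ be the algebra of sequences modulo those of finite support. Its elements are called \emph{germs}. The space $W$ embeds in $\mathcal S$, and $X$ is bijective on $\mathcal S$. For a germ $\phi$, write $\phi^{(i)}(k)=\phi(k+i)$. Put $\eta=\nu$ if $\nu$ is generic, and $\eta=\nu+\nu^{(1)}$ if $\nu$ is half-constant. Then $\eta$ takes each value only finitely often, so $\mathcal S$ is an algebra over the field $\C(\eta)$.

\begin{Lemma}\label{lem:rank}
The $\C(\eta)$-span of $XW$ has dimension at most two. If $\nu$ is generic and $FW\subseteq W$, then this dimension is one.
\end{Lemma}
\begin{proof}
Let $j$ be large. Put $D=W_j$ if $FW\subseteq W$, and $D=W'_j$ otherwise. For an indeterminate $t$, the map
\begin{gather*}
F-tX\colon\ D\otimes\C(t)\to W_{j+1}\otimes\C(t)
\end{gather*}
is injective, because $X$ is injective. Its cokernel has dimension one or two, respectively. If $\nu$ is generic, then $t\mapsto\nu$ maps this cokernel onto the $\C(\nu)$-span of $W_{j+1}$, and we are done.

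If $\nu$ is half-constant, the same argument shows that the restrictions of the elements of $W$ to the even integers span at most one dimension. Applying $X$, we get the same bound for the restrictions of the elements of $XW$ to the odd integers.
\end{proof}

Call a linear operator $\Phi$ on $\mathcal S$ \emph{tame} if $\dim(W_j+\Phi W_j)-j$ is bounded as $j\to\infty$. Sums, products and inverses of tame operators are tame. A tame operator carries some subspace of finite codimension in $W$ into $W$. The operator $X$ is tame. Multiplication by $\nu$ is tame as well, since it sends $XW'_{j-1}$ into $W_j$ by \eqref{eq:H}.

Let $K$ be the subalgebra of $\mathcal S$ generated by the germs $\nu^{(i)}$ and the fields $\C(\eta^{(i)})$ for $i\in\mathbb Z$. It is stable under shifts, and multiplication by any of its elements is tame.

\begin{Proposition}\label{prop:K}
The algebra $K$ has dimension at most two over $\C(\eta)$. The space $\V=KW$ is a free $K$-module of rank one, and $X\V=\V$.
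\end{Proposition}
\begin{proof}
Among the subspaces of finite codimension in $XW$, choose one, say $W_*$, whose $\C(\eta)$-span $\V_*$ has least dimension. This dimension is one or two by Lemma~\ref{lem:rank}. Every subspace of finite codimension in $W_*$ also spans $\V_*$. A tame operator carries some such subspace into $W_*$. Therefore $K\V_*=\V_*$. Since $X^{\pm1}(\phi u)=\phi^{(\pm1)}X^{\pm1}u$, we also get $X\V_*=\V_*$.

We show that $W\subseteq\V_*$. Let $\overline W$ be the image of $W$ in $\mathcal S/\V_*$. It has finite dimension over $\C$, and $X$ is bijective on it. The subspace $W\cap\V_*$ is nonzero and $X$-stable, so it is not contained in $W'$. Hence $W'$ maps onto $\overline W$, and so does $XW'$. By \eqref{eq:H}, $\overline W$ is stable under $\nu$, and hence under $\eta$. But $\eta$ has no eigenvector in a vector space over $\C(\eta)$. So $\overline W=0$ and $\V_*=\V$.

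Consider the set of common zeros of a basis of $\V$. Since $X\V=\V$, if a large integer $k$ lies in this set, then so does $k+1$. The set is therefore finite, and $K$ acts faithfully on $\V$. Being commutative, $K$ has dimension at most two. It has no nonzero nilpotent element, so it is a product of fields. If its dimension is two, then $\V$ is free of rank one.

Suppose that its dimension is one. Then $\nu$ is generic, since in the half-constant case $K$ contains the nontrivial idempotent $(\nu-\nu_1)/(\eta-2\nu_1)$. So $K=\C(\nu)$. The shift is an automorphism of $K$, so $\nu^{(1)}$ is a M\"obius transform of $\nu$. Since $\psi$ is not a Hahn operator, Lemma~\ref{lem:bil} gives $FW\subseteq W$. Now $\V$ has dimension one by Lemma~\ref{lem:rank}.
\end{proof}

\section{The curve $C$}\label{s6}

We now turn to geometry. For the standard facts about curves that we use, see \cite[Chapter~IV]{Har}.

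By Proposition~\ref{prop:K}, $K$ is the algebra of rational functions on a smooth projective curve $C$ with $\ell\le2$ components. There is an automorphism $T$ of $C$ such that $\phi^{(1)}=\phi\circ T$ for $\phi\in K$. For large $k$, evaluation at $k$ is a homomorphism on the coordinate ring of a dense affine open subset, and so defines a point $z_k\in C$. These points leave every finite set, because $\eta$ takes each value only finitely often. Consequently, for each $\phi\in K$ we have $\phi(k)=\phi(z_k)$ for all large $k$, and $z_{k+1}=Tz_k$. We use this last equation to define $z_k$ for all $k\in\mathbb Z$.

The automorphism $T$ has infinite order. So there are three possibilities.
\begin{enumerate}\itemsep=0pt
\item[(1)] $C$ is an elliptic curve and $T$ is a translation.
\item[(2)] $C$ is a projective line.
\item[(3)] $C$ is a disjoint union of two projective lines.
\end{enumerate}
In case (3), the two nontrivial idempotents of $K$ are not invariant under the shift, so it interchanges them. They are therefore the indicator functions of the even and the odd integers, and we speak of the \emph{even line} and the \emph{odd line}. In cases (2) and (3) we choose a coordinate $z$ on each line so that $z_k=q^k$ and $T$ is $z\mapsto qz$, or else $z_k=k$ and $T$ is $z\mapsto z+1$. In the first case $q$ is not a root of unity.

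The function $\nu$ has total degree one or two on $C$. If the degree is one, then $K=\C(\nu)$ or $\nu$ is half-constant. As we have seen,
\begin{gather}\label{eq:deg1}
\deg\nu=1\quad\Longrightarrow\quad FW\subseteq W.
\end{gather}

Fix a generator $\gamma$ of $\V$, and write $X\gamma=\rho_\gamma\gamma$ with $\rho_\gamma\in K$ invertible. For a divisor $\Delta$ on $C$, put
\begin{gather*}
H^0(\Delta)=\{\phi\gamma\mid\dv\phi\ge-\Delta\},\qquad X\Delta=T^{-1}\Delta-\dv\rho_\gamma.
\end{gather*}
Here $\phi$ may vanish identically on a component. Note that $XH^0(\Delta)=H^0(X\Delta)$ and $\deg X\Delta=\deg\Delta$.

\begin{Proposition}\label{prop:Delta}
There are points $z_*$, $p_j$ and divisors $\Delta_j$ $(j\in\mathbb Z)$ such that
\begin{gather}\label{eq:Delta}
p_{j+1}=T^{-1}p_j,\qquad \Delta_j=\Delta_{j-1}+p_j,\qquad X\Delta_j=\Delta_{j+1}-z_*,
\end{gather}
and such that for large $j$, $\Delta_j$ is the least divisor with $W_j\subseteq H^0(\Delta_j)$.
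\end{Proposition}
\begin{proof}
For $j\ge1$, let $\Delta_j$ be that least divisor. Since $W_{j+1}=W_j+XW_j$, we have $\Delta_{j+1}=\max(\Delta_j,X\Delta_j)$. For $j\ge2$ put $\Theta_j=\Delta_j-\Delta_{j-1}$. Then
\begin{gather*}
X\Delta_j=X\Delta_{j-1}+T^{-1}\Theta_j\le\Delta_j+T^{-1}\Theta_j,
\end{gather*}
so $0\le\Theta_{j+1}\le T^{-1}\Theta_j$. No $\Theta_j$ is zero, because $W$ has infinite dimension. An element of $W$ of degree $j$ attains the pole order allowed by $\Delta_j$ at every point of $\Theta_j$.

Suppose that $\deg\Theta_j\ge2$ for all $j$. Take a very ample divisor disjoint from all the $\Theta_j$, and consider the functions with poles bounded by it. Those that are constant on the subscheme $\Theta_j$ form a proper subspace. A complex vector space of finite dimension is not a countable union of proper subspaces. So there is $\phi\in K$ that is regular and nonconstant on every subscheme $\Theta_j$.

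Since $\phi$ is tame, there is $u\in W$ of some degree $j\ge2$ with $\phi u\in W$. Comparing poles along $\Theta_i$ for $i>j$, we see that $\phi u\in W_j$. So $(\phi-c)u\in W_{j-1}$ for some scalar $c$. Then $\phi-c$ vanishes on $\Theta_j$, a contradiction.

Hence for large $j$ the divisor $\Theta_j$ is a single point $p_j$, and $p_{j+1}=T^{-1}p_j$. The effective divisor $\Delta_{j+1}-X\Delta_j$ has degree one and is independent of $j$. Call it $z_*$. Finally, use \eqref{eq:Delta} to redefine $p_j$ and $\Delta_j$ for the remaining $j\in\mathbb Z$.
\end{proof}

Put $\hW_j=H^0(\Delta_j)$ and $\hW=\bigcup_j\hW_j$. The \emph{level} of a nonzero $u\in\hW$ is the least $j$ with $u\in\hW_j$.

\begin{Lemma}\label{lem:level}
The following hold.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] Let $u$ have level $j$. If $p_{j+1}\ne z_*$, then $Xu$ has level $j+1$. If $p_{j+1}=z_*$, then $\hW_j$ is $X$-stable.
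\item[$(ii)$] The level of a nonzero element of $W$ is its degree. Moreover $p_j\ne z_*$ for $j\ge1$.
\item[$(iii)$] The space $\hW/W$ has finite dimension $\delta$, and $\dim\hW_j=j+1+\delta$ for large $j$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) This follows from \eqref{eq:Delta}.

(ii) No nonzero element of $W$ lies in an $X$-stable space of finite dimension. So by (i), $X$ raises the level of such an element by one. Level and degree agree in large degree, and hence in every degree.

(iii) By the Riemann--Roch theorem, $\dim\hW_j-j$ is eventually constant. By (ii), $W\cap\hW_j=W_j$.
\end{proof}

\section{The point $z_0$}\label{s7}

So far we have only controlled the behaviour of our sequences for large $k$. In this section we reach $k=0$ and locate the poles of $\nu$.

Call a point $z$ \emph{ordinary} if $z=p_j$ for only finitely many $j\ge1$. Every point that is not periodic under $T$ is ordinary, and so is $z_*$. At an ordinary point the multiplicity of $\Delta_j$ is eventually constant. Let $\lambda_z$ be the functional on $\hW$ that gives the coefficient of a pole of this order; it is defined up to a scalar. By Proposition~\ref{prop:Delta}, $\lambda_z$ is nonzero on $W$. For an effective divisor $\mathfrak a$, put $\hW(-\mathfrak a)=\bigcup_jH^0(\Delta_j-\mathfrak a)$. By \eqref{eq:Delta},
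\begin{gather}\label{eq:Xa}
X\hW(-\mathfrak a)=\hW(-z_*-T^{-1}\mathfrak a).
\end{gather}
In particular $\lambda_{z_*}X=0$, and for $z\ne z_*$ the functional $\lambda_zX$ is a nonzero multiple of $\lambda_{Tz}$. By the Riemann--Roch theorem, an element of $\hW$ can be found with any prescribed jets at finitely many ordinary points.

\begin{Lemma}\label{lem:large}
For all large $k$, the functionals $\varepsilon_k$ and $\lambda_{z_k}$ are proportional on $W$.
\end{Lemma}
\begin{proof}
Write $X^ig=\phi_i\gamma$. There is $k_0$ such that for $k\ge k_0$ the following hold: the point $z_k$ lies in no $\Delta_j$ with $j\ge0$, we have $g_k=\phi_0(z_k)\gamma(k)$, and $\gamma(k+1)=\rho_\gamma(z_k)\gamma(k)\neq0$. Then $(X^ig)(k)=g_{k+i}=\phi_i(z_k)\gamma(k)$ for all $i\ge0$ and $k\ge k_0$.
\end{proof}

\begin{Proposition}\label{prop:z0}
For $k\in\N$ we have $z_k\ne z_*$ and $\nu_k=\nu(z_k)$, and $\lambda_{z_k}$ can be scaled to agree with $\varepsilon_k$ on $W$. Moreover
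\begin{gather}\label{eq:divnu}
\dv\nu\ge z_0-z_*-z_{-1}.
\end{gather}
\end{Proposition}
\begin{proof}
For large $j$, let $\Delta_j-B_j$ be the least divisor with $W'_j\subseteq H^0(\Delta_j-B_j)$. Since $e_{j+1}\in W'$, we have $0\le B_{j+1}\le B_j$, and $p_{j+1}$ does not occur in $B_{j+1}$. So $B_j$ is eventually a fixed effective divisor $B$, supported on ordinary points. By \eqref{eq:H} and \eqref{eq:Delta},
\begin{gather}\label{eq:B}
\dv\nu\ge-z_*-T^{-1}B.
\end{gather}

Suppose that $B=0$. Then $\deg\nu=1$, so $FW\subseteq W$ by \eqref{eq:deg1}. The map $F$ is injective on $W$, so counting dimensions gives $FW_j=W'_{j+1}$ for large $j$. Hence $B=z_*+\dv\nu$. This has degree one, a contradiction.

So we may pick a point $z$ of $B$. The functional $\lambda_z$ vanishes on $W'$, so on $W$ it is a nonzero multiple of $\varepsilon_0$. Compose with $X^k$. Since $\varepsilon_k\ne0$, we find that $T^kz\ne z_*$, and that $\lambda_{T^kz}$ is a multiple of $\varepsilon_k$ on $W$, for all $k\in\N$. Suppose that $z\ne z_0$. By Lemma~\ref{lem:large}, for each large $k$ a functional $\lambda_{T^kz}-c_k\lambda_{z_k}$ with $c_k\ne0$ vanishes on $W$. These functionals span a space of infinite dimension, contradicting Lemma~\ref{lem:level}(iii). So $z=z_0$.

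Suppose that $B\ge2z_0$. Then $W\cap\hW(-z_0)\subseteq\hW(-2z_0)$. By \eqref{eq:Xa} and induction, the same holds with $z_k$ in place of $z_0$. So for each $k$, the image of $W$ in $\hW/\hW(-2z_k)$ is a proper subspace. This again contradicts Lemma~\ref{lem:level}(iii). Therefore $B=z_0$.

By \eqref{eq:B}, $\nu$ is regular at $z_k$ for $k\in\N$. Applying $\lambda_{z_k}=\varepsilon_k$ to $Fe_{k+1}\in W$ gives $\nu(z_k)=\nu_k$. In particular $\nu(z_0)=0$, and \eqref{eq:divnu} follows.
\end{proof}

From now on we scale $\lambda_{z_k}$ as in Proposition~\ref{prop:z0}. Then $\lambda_{z_k}X=\lambda_{z_{k+1}}$, and each $u\in\hW$ is represented by the sequence $k\mapsto\lambda_{z_k}(u)$. If $\ell=2$, then $\nu$ is nonconstant on the even line, since $\nu_0=0\neq\nu_2$. So in that case $z_*$ lies on the even line.

\section{Describing $W$ inside $\hW$}\label{s8}

It remains to determine $W$. We first show that it is cut out of $\hW$ by conditions at the periodic points of $T$.

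Let $\Sigma$ be the finite set of periodic points whose orbits contain neither $z_*$ nor any $p_j$. The functions $\nu^{(i)}$ are regular on $\Sigma$, by \eqref{eq:divnu}. At $z\in\Sigma$ choose a local coordinate $t$ and a local generator. Then each element of $\hW$ has an expansion $\phi_0+\phi_1t+\cdots$, with $\phi_0$ given by $\lambda_z$. Let $\mathcal O$ be the product of the rings $\C[[t]]$ over $\Sigma$, and let $N$ be the closure of the image of $W$ in $\mathcal O$.

\begin{Proposition}\label{prop:N}
The space $W$ is the preimage of $N$ in $\hW$, and $\mathcal O/N\cong\hW/W$. The space $N$ contains a unit of $\mathcal O$, and it is stable under $X$, $\nu$ and $\nu^{(1)}$.
\end{Proposition}
\begin{proof}
Put $M=\hW/W$. We have $X\hW=\ker\lambda_{z_*}$, and $\lambda_{z_*}$ is nonzero on $W$. So $X$ is surjective on $M$, and hence bijective.

Put $\mathfrak a=z_*+z_{-1}$. Then $\hW(-\mathfrak a)=X\ker\lambda_{z_0}$ maps onto $M$, with kernel $XW'$. Multiplication by $\nu$ sends $\hW(-\mathfrak a)$ into $\hW$ and $XW'$ into $W$, so it induces an operator on $M$. Conjugating by $X$, we get a similar statement for $\nu^{(1)}$. So there are an effective divisor $\mathfrak b$ bounding the poles of $\eta$, and an operator $\eta_M$ on $M$, such that $\eta u+W=\eta_M(u+W)$ for $u\in\hW(-\mathfrak b)$.

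Let $\chi$ be the characteristic polynomial of $\eta_M$. Then $\chi(\eta)\hW(-\delta\mathfrak b)\subseteq W$. So $W$ contains $\hW(-\mathfrak c)$ for some effective divisor $\mathfrak c$ supported on ordinary points. The set of such divisors is closed under taking minima, and we let $\mathfrak c$ be the least one.

Let $\mathfrak d$ be the least effective divisor with $z_*+T^{-1}\mathfrak d\ge\mathfrak c$. By \eqref{eq:Xa}, $X\hW(-\mathfrak d)\subseteq W$. Since $X$ is injective on $M$, we get $\hW(-\mathfrak d)\subseteq W$, so $\mathfrak d\ge\mathfrak c$. But $\mathfrak d\le T\mathfrak c$, with equality only if $z_*$ does not occur in $\mathfrak c$. Therefore $T\mathfrak c=\mathfrak c$, and $\mathfrak c$ is supported on $\Sigma$. This proves the first sentence.

The space $N$ contains a unit, because each $\lambda_z$ is nonzero on $W$. The operator $X$ is bijective on $\mathcal O$, and $XN=N$. Any element of $W$ can be changed, by an element of $\hW(-\mathfrak c)$ that vanishes to high order on $\Sigma$, so as to lie in $W\cap\hW(-\mathfrak a)=XW'$. So $XW'$ is dense in $N$, and $\nu N\subseteq N$ by \eqref{eq:H}. Finally, $\nu^{(1)}=X\nu X^{-1}$.
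\end{proof}

\begin{Proposition}\label{prop:ell}
If $C$ is an elliptic curve, then after an adjustment $(\M,\psi)$ belongs to Family~{\rm III}.
\end{Proposition}
\begin{proof}
Here $\Sigma$ is empty. So $\delta=0$ and $\deg\Delta_0=1$. Take $\gamma=g$. Then $\Delta_0$ is effective, and is therefore a point. Write $C=\C/\Lambda$ in such a way that $z_k=k$, and let $[z]$ be the odd theta function with zero set $\Lambda$. Let $\Delta_0$ be the point $-a$, and let $z_*=-b$. By \eqref{eq:Delta},
\begin{gather*}
\dv\rho_\gamma=T^{-1}\Delta_0-\Delta_0+z_*-p_1.
\end{gather*}
Abel's theorem gives $p_1=-b-1$, that is, $p_0=z_*$. Hence $\rho_\gamma(z)=G(z+1)/G(z)$, where $G(z)=\xi^z[z+a]/[z+b]$ for some $\xi\ne0$.

The map $\phi\gamma\mapsto\phi G$ turns $X$ into the shift $z\mapsto z+1$. It identifies $\hW_j$ with the space of elliptic multiples of $G$ that have at most simple poles, all among $p_0,\ldots,p_j$. None of these points is a $z_k$ with $k\in\N$, since $z_*$ is not. So $\lambda_{z_k}$ is evaluation at $k$, up to a factor independent of $k$, and $g_k$ is a multiple of $G(k)$. By \eqref{eq:divnu}, $\nu$ is a multiple of $[z][z+b+1]/([z+1][z+b])$.
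\end{proof}

For the rest of this section, $C$ consists of $\ell$ lines. The periodic points are those with coordinate $0$ or $\infty$ in the multiplicative case, and those with coordinate $\infty$ in the additive case.

\begin{Lemma}\label{lem:fib}
We have $\delta\le\ell$, and $\delta=2$ only if $\nu$ is nonconstant on both lines. The space $N$ contains $t^2\mathcal O$. It is a product of factors, one for each fibre of the map $(\nu,\nu^{(1)})$ on $\Sigma$. If a factor is a proper subspace, then one of the following holds.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] We have $\ell=1$, and the fibre is a single point.
\item[$(ii)$] The fibre consists of two points $z$, $z'$, and $\lambda_z$, $\lambda_{z'}$ are proportional on $W$. If $\ell=2$, the two points lie on different lines.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $d=\deg\nu\le2$. If $\nu$ is generic and $\nu^{(1)}\in\C(\nu)$, then $\C(\nu^{(1)})=\C(\nu)$ by comparing degrees, so $K=\C(\nu)$. It follows that in all cases $(\nu,\nu^{(1)})$ maps $C$ birationally onto a curve of bidegree $(d,d)$ in $\mathbb P^1\times\mathbb P^1$.

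For $\ell=1$, this image has arithmetic genus at most one. So it has at most one singular point, which is a node or a cusp. For $\ell=2$, it is a union of two smooth curves with intersection number $d$. Let $R$ be the closure of $\C[\nu,\nu^{(1)}]$ in $\mathcal O$. Then $R$ contains $t^2\mathcal O$, and it is a product of local rings indexed by the fibres. Its codimension is at most $1$ if $\ell=1$, and at most $d$ if $\ell=2$.

By Proposition~\ref{prop:N}, $N$ is an $R$-module that contains a unit of $\mathcal O$. This gives all the assertions except the proportionality in (ii). If $\lambda_z$, $\lambda_{z'}$ were independent on $W$, then the factor would be the whole space by Nakayama's lemma, since both branches are smooth.
\end{proof}

\begin{Lemma}\label{lem:ghat}
The space $\hW_{-\delta}$ is spanned by a single element $\hat g$, which vanishes on the odd line if $\ell=2$. We have $X^\ell\hat g=\rho\hat g$ for a function $\rho$ on the line containing $z_0$. Moreover, one of the following holds.
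\begin{enumerate}\itemsep=0pt
\item[$(i)$] The function $\rho$ has degree one and zero $z_*$, and $\hW=\C[X]\hat g$. In this case $g$ is a multiple of $\pi(X)\hat g$, where $\pi$ is the characteristic polynomial of $X$ on $\mathcal O/N$.
\item[$(ii)$] The function $\rho$ is a nonzero constant, $\delta=\ell$, and $z_*=p_0$ is not periodic.
\end{enumerate}
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:level}(iii), $\deg\Delta_j=j+\delta+1-\ell$. Suppose that $\ell=2$, and that $\Delta_j$ has degrees $(d_0,d_1)$ on the even and the odd line. By \eqref{eq:Delta}, $\Delta_{j+1}$ has degrees $(d_1+1,d_0)$, and so $d_0-1\le d_1\le d_0$. Thus $\Delta_{-\delta}$ has degrees $(0,-1)$, and $p_j$ lies on the even line exactly when $j\equiv\delta\pmod 2$. For either value of $\ell$, it follows that $\hW_{-\delta}$ has dimension one, and that $\dv\rho=z_*-p_{\ell-\delta}$.

Suppose that $z_*\ne p_{\ell-\delta}$. By Lemma~\ref{lem:level}(ii) and $\delta\le\ell$, we have $z_*\ne p_j$ for all $j>-\delta$. So $X^i\hat g$ has level $i-\delta$, and these elements form a basis of $\hW$. This gives (i).

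Suppose that $z_*=p_{\ell-\delta}$. Then $\ell-\delta\le0$ by Lemma~\ref{lem:level}(ii), so $\delta=\ell$. The same lemma shows that $p_0$ is not periodic. This gives (ii).
\end{proof}

\begin{Proposition}\label{prop:II}
In case $(i)$ of Lemma~{\rm\ref{lem:ghat}}, after an adjustment $(\M,\psi)$ belongs to Family~{\rm II}.
\end{Proposition}
\begin{proof}
Write $\rho=r/s$. Applying $\lambda_{z_k}$ to $sX^\ell\hat g=r\hat g$ gives \eqref{eq:ghat}. By \eqref{eq:divnu}, $\nu$ has the form \eqref{eq:nu} up to a scalar. If $\delta=0$, we have case (a). So assume that $\delta\ge1$.

For $z\in\Sigma$ we have $\lambda_zX^\ell=\rho(z)\lambda_z$, where $\rho$ is evaluated at the coordinate of $z$. Since $\rho(0)\ne\rho(\infty)$, the two points in Lemma~\ref{lem:fib}(ii) have the same coordinate. So that case requires $\ell=2$.

Consider a proper factor of $N$. After replacing $(z,q)$ by $(z^{-1},q^{-1})$ if necessary, we may assume that it lies over $o$. Take $t=z$ in the multiplicative case, and $t=1/z$, $q=1$ in the additive case. Let $\xi^\ell=\rho(o)$. By changing the local generators, we can arrange that $X$ acts by
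\begin{gather}\label{eq:local}
\phi_0+\phi_1t\ \longmapsto\ \xi\bigl(\phi_0+(q\phi_1+\kappa\phi_0)t\bigr)\pmod{t^2},
\end{gather}
combined with the interchange of the two lines if $\ell=2$. Here $\kappa=0$ in the multiplicative case. Indeed, a change of generators alters the first order terms by the image of a linear map, and this map is invertible when $q^2\neq1$. In the additive case the first order terms on the two lines can be made equal. Then $\ell\kappa$ is the coefficient of $t$ in $\rho/\rho(o)$, and it is nonzero because $\rho$ has degree one.

Let $\ell=1$. Then $N$ is the kernel of an eigenfunctional of $X$ of the form $\phi_1+c\phi_0$. By \eqref{eq:local}, the grid is multiplicative, $c=0$, and the eigenvalue is $q\xi$. This kernel is stable under $\nu$ exactly when $d\nu/dz$ vanishes at $0$. We have case (b).

Let $\ell=2$, and write $\phi^\pm$ for the expansions on the two lines. One condition on the factor is $\phi_0^+=\epsilon\phi_0^-$ with $\epsilon\neq0$. Stability under $X$ gives $\epsilon^2=1$. By changing the signs of $\xi$ and of one generator, we may assume that $\epsilon=1$.

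If there is a second condition, then it is an eigenfunctional of $X$ on the space with coordinates $\phi_0,\phi_1^+,\phi_1^-$. It is not a multiple of $\phi_0$, since $N$ contains a unit. In the multiplicative case it is $\phi_1^+\pm\phi_1^-$ by \eqref{eq:local}. We may take the minus sign, after replacing $q$ by $-q$ and $z$ by $-z$ on the odd line if necessary. In the additive case it is $\phi_1^+-\phi_1^-$, because $\kappa\ne0$.

So the factor is defined by $\phi^+\equiv\phi^-\pmod{t^m}$ with $m\in\{1,2\}$. It is stable under $\nu$ exactly when $\nu^+\equiv\nu^-\pmod{t^m}$. The eigenvalues of $X$ on the quotient are $-\xi$ if $m=1$, and $-\xi,-q\xi$ if $m=2$. Since $\delta\le2$, there is either one proper factor, or there are two with $m=1$. Renaming $-\xi$ as $\xi$, we get cases (c), (d), (e).
\end{proof}

\begin{Proposition}\label{prop:IV}
In case $(ii)$ of Lemma~{\rm\ref{lem:ghat}}, after an adjustment $(\M,\psi)$ belongs to Family~{\rm III} or~{\rm IV}.
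\end{Proposition}
\begin{proof}
After an adjustment, $\rho=1$. Take $\gamma=\hat g$ if $\ell=1$, and $\gamma=\hat g+X\hat g$ if $\ell=2$. Then $X$ acts by composition with $T$, and $\hW_j$ is the space of functions on $C$ with at most simple poles, all among $p_0,\ldots,p_j$. As in Proposition~\ref{prop:ell}, $\lambda_{z_k}$ is evaluation at $z_k$, up to a factor independent of $k$. The element $g$ has level $0$. So it is a M\"obius function with pole $z_*$ on the line containing $z_0$, and it is constant on the other line if $\ell=2$.

Define $J\colon\hW\to\C^{2\ell}$ as follows. On each line, record the values at $0$ and $\infty$ in the multiplicative case, and the first two coefficients at $\infty$ in the additive case. The map $J$ is surjective, and $JX^\ell=J$. So $J(W)$ is spanned by $Jg,\ldots,JX^{\ell-1}g$. Since $\delta=\ell$, the space $J(W)$ has dimension $\ell$, and $W$ is its preimage. By Proposition~\ref{prop:N}, $J(W)$ is stable under $\nu$.

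Let $\ell=1$. The values of $g$ at the periodic points are nonzero, because $N$ contains a unit. So $g_k$ is a multiple of $[k+a]/[k+b]$, where $[z]$ is $\sin(\omega z)$ or $z$. Stability means that $\nu(0)=\nu(\infty)$ in the multiplicative case, and that $\nu$ is ramified at $\infty$ in the additive case. This is a nontrivial linear condition on the two-dimensional space given by \eqref{eq:divnu}. Its solutions are the multiples of the function $\nu$ of Family~III.

Let $\ell=2$, with a multiplicative grid. Then
\begin{gather*}
Jg=(A,B;D,D),\qquad JXg=(D,D;A,B),\qquad A\ne B.
\end{gather*}
By Lemma~\ref{lem:fib}, $\nu$ is injective on each line. So an eigenvector of $\nu$ has at most one nonzero coordinate on each line. No coordinate vanishes on all of $J(W)$. Hence $J(W)$ is spanned by two eigenvectors whose supports are complementary pairs.

If these pairs join $0$ to $\infty$, then $D^2=AB\ne0$, $\nu^+(0)=\nu^-(\infty)$ and $\nu^+(\infty)=\nu^-(0)$. If they join $0$ to $0$ and $\infty$ to $\infty$, then $D^2=A^2=B^2$, so $B=-A$, and $\nu^+=\nu^-$ at $0$ and $\infty$. Together with \eqref{eq:divnu}, these conditions determine $\nu$ up to a scalar. After an adjustment we get IV(b) and IV(c), respectively.

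Let $\ell=2$, with an additive grid. Then
\begin{gather*}
Jg=(A,B;D,0),\qquad JXg=(D,0;A,B),\qquad B\ne0.
\end{gather*}
By Lemma~\ref{lem:fib}(ii), we have $A^2=D^2\ne0$ and $\nu^+(\infty)=\nu^-(\infty)$. After an adjustment, $A=D=1$. Now $J(W)$ is spanned by $(1,B;1,0)$ and $(0,1;0,-1)$. It is stable under $\nu$ exactly when the coefficients of $1/z$ in $\nu^+$ and $\nu^-$ have sum zero. With \eqref{eq:divnu}, this gives IV(a).
\end{proof}

\section{The classification of the Hahn pairs}\label{s9}

We can now state and prove the main result.

\begin{Theorem}\label{thm:main}
Let $\M$ be a quasi-definite functional, and let $\psi$ be as in \eqref{eq:psi}. Assume that at least one of the following holds:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $\M$ is positive;
\item[$(ii)$] no number occurs infinitely often among the ratios $\mu_k/\mu_{k+1}$.
\end{enumerate}
If $(\M,\psi)$ is a Hahn pair, then after an adjustment it belongs to one of the Families {\rm I--IV}.

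Conversely, for every member of the Families {\rm II--IV}, the polynomials $Q_n$ satisfy a three-term recurrence. The member is a Hahn pair if and only if $\nu$ vanishes at none of the points $p_2,p_3,\ldots$ given in the proof below.
\end{Theorem}
\begin{proof}
Let $(\M,\psi)$ be a Hahn pair. If $\psi$ is a Hahn operator, we are in Family~I. Otherwise Proposition~\ref{prop:pos} shows that Sections~\ref{s5}--\ref{s8} apply. The first assertion now follows from Propositions~\ref{prop:ell}, \ref{prop:II} and~\ref{prop:IV}.

For the converse, let $C$, $T$, $z_k$ be the curve, automorphism and points that underlie the given family. In Family~II, put $\delta=\deg\pi$. Let $z_*$ be the zero and $p_{\ell-\delta}$ the pole of $\rho$, both on the line containing $z_0$. Define $X$ by $X^\ell\hat g=\rho\hat g$, take $\gamma=\hat g+\cdots+X^{\ell-1}\hat g$, and put $\Delta_{\ell-1-\delta}=0$. In Families III and IV, let $z_*=p_0$ be the pole of $g$, and let $\hW_j$ be the function spaces in the proofs of Propositions~\ref{prop:ell} and~\ref{prop:IV}. There $\delta=0$ for an elliptic curve, and $\delta=\ell$ otherwise. In all cases put $p_j=T^{-j}p_0$. Then \eqref{eq:Delta} and \eqref{eq:divnu} hold, and $z_k\ne z_*$ for $k\in\N$.

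Scale the functionals $\lambda_{z_k}$ so that $\lambda_{z_k}X=\lambda_{z_{k+1}}$. Then $\lambda_{z_k}(g)=g_k$, up to a factor independent of $k$. In Family~II this is because the solutions of \eqref{eq:ghat} form a space of dimension one. Since $\M$ is quasi-definite, $W=\C[X]g$ has infinite dimension. By Lemma~\ref{lem:level}(i), $X^jg$ has level $j$. So $W\cap\hW_j=W_j$, and $W$ has codimension $\delta$ in $\hW$.

For each family, the local conditions found in Section~\ref{s8} define an $X$-stable subspace of codimension $\delta$ in $\hW$. This subspace contains $g$; in Family~II the reason is that $X$ has characteristic polynomial $\pi$ on the quotient. So the subspace is $W$. We saw in Section~\ref{s8} that the listed functions $\nu$ preserve these conditions.

Since $g_0\ne0$, we have $z_0\ne p_j$ for $j\ge1$. So for $u\in W'_j$ we have $u\in H^0(\Delta_j-z_0)$, and hence $Xu\in H^0(\Delta_{j+1}-z_*-z_{-1})$. Therefore $Fu=\nu Xu$ lies in $\hW_{j+1}\cap W=W_{j+1}$, which is \eqref{eq:H}. Comparing poles at $p_{j+1}$, we see that the coefficient of $e_{j+1}$ in $Fe_j$ is $\nu(p_{j+1})$. Lemma~\ref{lem:H} completes the proof.
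\end{proof}

\begin{Corollary}
Let $(\M,\psi)$ be a Hahn pair with $\M$ positive. Then on each parity class, $\mu_k/\mu_{k+1}$ is a rational function of degree at most two in $k$, or in $q^k$ for some $q$. In particular, the elliptic case does not occur.
\end{Corollary}
\begin{proof}
By Theorem~\ref{thm:main}, we only need to exclude the elliptic case. There $g_{2m+2}/g_{2m}$ is the value of an elliptic function along the orbit of a translation. So it returns arbitrarily close to $g_2/g_0$. But this sequence is strictly increasing, by the Cauchy--Schwarz inequality.
\end{proof}

Finally, we show that Theorem~\ref{thm:main} fails if both (i) and (ii) are omitted.

\begin{Example}\label{ex:three}
Suppose that none of $a$, $b$, $a-b$ is an integer. Put $g_0=1$. When $3$ divides $k$, put
\begin{gather*}
\frac{g_{k+1}}{g_k}=\frac{k+a}{k+b},\qquad \nu_k=\frac{k}{k+a},
\end{gather*}
and for all other $k$ put $g_{k+1}=g_k$ and $\nu_k=1$. Consider the triples of rational functions of $k$, one for each residue class modulo $3$, that have a common finite value at $\infty$. For $1\le i\le j$, allow a simple pole at $1-i-b$ on the class $1-i$, and allow no other poles. These triples form a space of dimension $j+1$, and division by $g$ identifies $W_j$ with this space. From this description, $FW_j\subseteq W_{j+1}$ and $Fe_j\notin W_j$.

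Each residue class contains at least as many of the integers $0,\ldots,j$ as it has allowed poles, and one class contains more. So if an element of $W_j$ vanishes at $0,\ldots,j$, then it is zero on that class. Its value at $\infty$ is then zero, which forces it to be zero on every class. Thus all Hankel determinants of $g$ are nonzero, and we have a Hahn pair. It lies in none of the Families I--IV, because $\nu_k=1$ for infinitely many even $k$.
\end{Example}

Two questions remain open. One is to classify the quasi-definite Hahn pairs that satisfy neither (i) nor (ii). The other is to replace the monomials in \eqref{eq:psi} by an arbitrary Newton basis, as in \cite{Ter}.

\end{document}
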